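\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.25cm,vmargin=2.75cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bfeta}{{\boldsymbol{\eta}}}
\newcommand{\bfpsi}{{\boldsymbol{\psi}}}
\newcommand{\bfsigma}{{\boldsymbol{\sigma}}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\Vsol}{\mathcal V_{\rm sol}}
\newcommand{\Vtest}{\mathcal V_{\rm test}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
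\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Multilayered Poroelasticity and Stokes Flow:\\ A Direct Existence Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Stokes flow coupled, through a thin poroelastic plate, to a thick Biot layer. Bociu, \v{C}ani\'c, Muha and Webster showed that this system has weak solutions when (i) the Biot permeability is a given function of space and time, or (ii) the Biot layer is quasi-static and its permeability depends on the fluid content. We give a short proof of both results that uses no discretization, no regularization of the equations, and no elliptic regularity. The linear solution comes from one application of the Riesz representation theorem, for all values of the inertial parameters at once. The nonlinear solution is a Schauder fixed point, and the required compactness comes from a single test function. The argument also shows that linear weak solutions are always unique.
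\end{abstract}

\section{Introduction and Literature Review}

Biot's equations \cite{biot} describe an elastic solid whose pores are filled with a slowly moving fluid. Their linear theory is well developed, see \cite{show1} and its references. In soft tissue the permeability changes as the solid deforms, which makes the equations quasilinear and non-monotone. Weak solutions of such quasi-static models were constructed by discretization in \cite{cao,bgsw} and by fixed point methods in \cite{BW,BMW}.

In many applications the porous solid borders a free fluid \cite{Sho05}, and the solid itself may have several layers. Bociu, \v{C}ani\'c, Muha and Webster \cite{BCMW} introduced a model of this kind, in which the poroelastic plate of \cite{MM} separates a Stokes flow from a Biot medium. Their main result is the existence of weak solutions in two regimes: a linear one, with or without inertia, and a nonlinear quasi-static one. Their proof discretizes time, solves rescaled elliptic problems at each step, derives discrete energy and dual estimates, and passes to the limit. For the nonlinear term it also uses $H^2$ regularity for the Lam\'e system and a discrete Aubin--Lions lemma \cite{DJ}.

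Later work on these couplings relies on semigroups. Avalos, Richard and Webster \cite{ARW} treat the multilayered system with constant permeability, positive inertia and storage, and different outer boundary conditions. For the model without a plate, existence and uniqueness in the inertial case are in \cite{AGW,AW}, and quasi-static solutions are constructed in \cite{LLW} by viscoelastic regularization followed by successive limits. To our knowledge, \cite{BCMW} contains the only proof so far for the multilayered system with time-dependent or nonlinear permeability.

{\bf In this paper we prove both existence theorems of \cite{BCMW} without constructing approximate solutions.} Two observations make this possible. First, once the terms of the weak formulation are grouped into five bilinear forms, a single energy identity does all the work in the linear problem. Applied to test functions it gives existence, and applied to time averages of a solution it gives the energy bound and uniqueness. No density or storage coefficient is inverted in either step, so the degenerate cases need no separate treatment. Second, the vertical field $w(x_1,x_2)\be_3$ extends the plate displacement into the Biot layer and is divergence free. Subtracting it from the Biot displacement gives a test function that bounds the fluid content by lower-order norms. This replaces elliptic regularity.

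The tools are classical. The existence step is J.-L.~Lions' projection argument with his multiplier for second-order equations \cite{Lions}; see also \cite[Chapter III]{showmono}, and \cite{STW} for poroelasticity in exponentially weighted spaces. {\bf The closest earlier work is that of Bociu, Muha and Webster \cite{BMW}}, on the quasi-static Biot system alone. We owe to it the plan of proving linear uniqueness by mollification in time and then taking a fixed point. There, the mollification requires a proof that weak solutions are continuous in time, and compactness comes from elliptic regularity. We need neither: we average one-sidedly across $t=0$, and we use the test function just described. The last step of our compactness proof is the usual finite-rank argument behind the Aubin--Lions lemma.

\section{Mathematical Formulation}

\subsection{Spatial Domain}
Let $\omega_p=\R^2/\mathbb Z^2$, so that all functions are periodic in $x_1,x_2$. The fluid, the Biot layer and the plate pressure live on
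\[
\Omega_f=\omega_p\times(-1,0),\qquad \Omega_b=\omega_p\times(0,1),\qquad \Omega_p=\omega_p\times(-h/2,h/2).
\]
We identify $\omega_p$ with the interface $\{x_3=0\}$. The third variable in $\Omega_p$ is $s$, and $q^\pm$ is the trace of $q$ at $s=\pm h/2$. We fix $T>0$ and put $Q=\Omega_b\times(0,T)$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ of the relevant spatial domain, and $\bD$ is the symmetric gradient.

\subsection{Mathematical Model}
The unknowns are the Biot displacement $\bfeta$ and pressure $p_b$, the plate displacement $w$ and pressure $p_p$, and the fluid velocity $\bu$ and pressure $p_f$. With $\Delta$ the Laplacian on $\omega_p$, the stresses and fluid contents are
\begin{gather*}
\bfsigma_b=2\mu_b\bD(\bfeta)+(\lambda_b\nabla\cdot\bfeta-\alpha_bp_b)\mathbf I,\qquad
\bfsigma_f=2\mu_f\bD(\bu)-p_f\mathbf I,\\
\zeta_b=c_bp_b+\alpha_b\nabla\cdot\bfeta,\qquad \zeta_p=c_pp_p-\alpha_ps\Delta w .
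\end{gather*}
The system of \cite{BCMW} is
\begin{align*}
&\rho_b\bfeta_{tt}-\nabla\cdot\bfsigma_b=\mathbf F_b,\qquad \partial_t\zeta_b-\nabla\cdot(k_b\nabla p_b)=S&&\text{in }\Omega_b,\\
&\rho_pw_{tt}+D\Delta^2w+\gamma w+\alpha_p\Delta\int_{-h/2}^{h/2}sp_p\,ds=(\bfsigma_b-\bfsigma_f)\be_3\cdot\be_3&&\text{in }\omega_p,\\
&\partial_t\zeta_p-k_p\partial_s^2p_p=0&&\text{in }\Omega_p,\\
&\rho_f\bu_t-\nabla\cdot\bfsigma_f=\mathbf f,\qquad\nabla\cdot\bu=0&&\text{in }\Omega_f .
\end{align*}
The coupling conditions on $\omega_p$ are
\begin{gather*}
\bfeta=w\be_3,\qquad p_b=p_p^+,\qquad k_b\partial_3p_b=k_p(\partial_sp_p)^+,\qquad w_t-u_3=k_p(\partial_sp_p)^-,\\
-\bfsigma_f\be_3\cdot\be_3=p_p^-,\qquad -\bfsigma_f\be_3\cdot\be_i=\beta u_i\quad(i=1,2).
\end{gather*}
On the outer boundary, $\bu=\mathbf 0$ at $x_3=-1$, while $\bfsigma_b\be_3=\mathbf 0$ and $\partial_3p_b=0$ at $x_3=1$.

\subsection{Coefficients and Data}
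The following hypotheses hold throughout.

\begin{assumption}\label{A:coef}
The constants satisfy $\mu_b,\lambda_b,\mu_f,\alpha_b,\alpha_p,D,\gamma,k_p>0$ and $\rho_b,\rho_p,\rho_f,c_b,c_p,\beta\ge0$, with $c_b+c_p>0$. The permeability satisfies $0<k_{\min}\le k_b\le k_{\max}<\infty$. In the \emph{linear problem}, $k_b$ is a given measurable function on $Q$. In the \emph{nonlinear problem}, $k_b=k_b(\zeta_b)$ for a continuous function $k_b:\R\to\R$.
\end{assumption}

\begin{assumption}\label{A:data}
The initial displacements $\bfeta^0\in\mathbf H^1(\Omega_b)$ and $w^0\in H^2(\omega_p)$ satisfy $\bfeta^0=w^0\be_3$ on $\omega_p$. The initial velocities $\dot\bfeta^0,\dot w^0,\bu^0$ and pressures $p_p^0,p_b^0$ are in $L^2$. The sources $S$ and $\mathbf f$ are in $L^2(0,T;L^2)$, and
\[
\bF_b\in L^2(0,T;\mathbf L^2(\Omega_b))\ \text{ if }\rho_b>0,\qquad
\bF_b\in H^1(0,T;\mathbf H^1(\Omega_b)')\ \text{ if }\rho_b=0 .
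\]
\end{assumption}

The condition $c_b+c_p>0$ is weaker than the condition $c_p>0$ of \cite{BCMW}. The theorems there state no hypothesis on the sources; Remark \ref{R:sources} shows that one is needed.

\section{Function Spaces, Energy, and Weak Formulation}

\subsection{Function Spaces and Bilinear Forms}
Let $V=\{\bu\in\mathbf H^1(\Omega_f):\nabla\cdot\bu=0,\ \bu|_{x_3=-1}=\mathbf 0\}$ and $H^{0,0,1}=H^1(-h/2,h/2;L^2(\omega_p))$. The traces $q\mapsto q^\pm$ are bounded from $H^{0,0,1}$ to $L^2(\omega_p)$. We sort the unknowns into two Hilbert spaces, with the product norms:
\begin{align*}
X&=\{r=(\bfeta,w)\in\mathbf H^1(\Omega_b)\times H^2(\omega_p):\ \bfeta|_{\omega_p}=w\be_3\},\\
Y&=\{y=(\bu,p_p,p_b)\in V\times H^{0,0,1}\times H^1(\Omega_b):\ p_b|_{\omega_p}=p_p^+\}.
\end{align*}
Test functions are written $\xi=(\bfpsi,z)\in X$ and $\phi=(\bv,q_p,q_b)\in Y$. The initial data are $r^0=(\bfeta^0,w^0)\in X$, $\dot r^0=(\dot\bfeta^0,\dot w^0)$ and $y^0=(\bu^0,p_p^0,p_b^0)$. Put
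\[
Rr=(\sqrt{\rho_b}\,\bfeta,\sqrt{\rho_p}\,w),\qquad
e(\bfeta,\bfpsi)=2\mu_b(\bD(\bfeta),\bD(\bfpsi))+\lambda_b(\nabla\cdot\bfeta,\nabla\cdot\bfpsi).
\]
For a measurable $k:Q\to[k_{\min},k_{\max}]$, define the bounded forms
\begin{align*}
m(r,\xi)&=(Rr,R\xi),\\
a(r,\xi)&=e(\bfeta,\bfpsi)+D(\Delta w,\Delta z)+\gamma(w,z),\\
c(y,\phi)&=\rho_f(\bu,\bv)+c_p(p_p,q_p)+c_b(p_b,q_b),\\
b(r,\phi)&=\alpha_b(\nabla\cdot\bfeta,q_b)-\alpha_p(s\Delta w,q_p)+(w,q_p^-)_{\omega_p},\\
d_k(y,\phi)&=2\mu_f(\bD(\bu),\bD(\bv))+k_p(\partial_sp_p,\partial_sq_p)+(k\nabla p_b,\nabla q_b)\\
&\qquad+\beta\sum_{i=1,2}(u_i,v_i)_{\omega_p}+(p_p^-,v_3)_{\omega_p}-(u_3,q_p^-)_{\omega_p}.
\end{align*}
The forms $m,a,c$ are symmetric and nonnegative, and $m,c$ make sense for $L^2$ arguments. Only $d_k$ depends on time. Below, $C$ denotes constants that depend only on $T$, $h$ and the constants in Assumption \ref{A:coef}. In particular, $C$ does not depend on the choice of $k$.

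\begin{lemma}\label{L:coercive}
For $r\in X$ and $y\in Y$ we have $d_k(y,y)\ge k_{\min}\|\nabla p_b\|^2$ and
\[
\|r\|_X^2\le C\,a(r,r),\qquad \|y\|_Y^2\le C\,[c(y,y)+d_k(y,y)].
\]
\end{lemma}

\begin{proof}
We use Korn's inequality $\|\bfpsi\|_{H^1}\le C\|\bD(\bfpsi)\|$ for fields vanishing on one face of a cube \cite[Section 6.3]{Ciarlet}. By Fourier series, $\|w\|_{H^2}^2\le Ca(r,r)$. Extend $w$ independently of $x_3$. Then $\bfeta-w\be_3$ vanishes on $\omega_p$, and Korn's inequality gives the bound for $r$.

The last two terms of $d_k(y,y)$ cancel. Hence $d_k(y,y)$ controls $\|\nabla p_b\|^2$, $\|\partial_sp_p\|^2$ and, by Korn's inequality, $\|\bu\|_{H^1}^2$. Integrating along vertical lines gives $\|p_p-p_p^+\|_{\Omega_p}\le h\|\partial_sp_p\|$ and $\|p_b-p_p^+\|_{\Omega_b}\le\|\partial_3p_b\|$. So, up to these derivatives, each of $\|p_p\|$ and $\|p_b\|$ controls the other, and $c(y,y)$ controls one of them.
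\end{proof}

\subsection{The Energy Identity}
For a path $U=(r,y)$ define the energy
\[
E_U=\tfrac12\big[m(r_t,r_t)+a(r,r)+c(y,y)\big].
\]
If $r\in C^2([0,T];X)$ and $y\in C^1([0,T];Y)$, define also
\[
\cL(U;\xi,\phi)=m(r_{tt},\xi)+a(r,\xi)-b(\xi,y)+c(y_t,\phi)+b(r_t,\phi).
\]
For $(\xi,\phi)=(r_t,y)$ the two $b$ terms cancel, so that
\begin{equation}\label{E:identity}
\cL(U;r_t,y)=\frac{d}{dt}E_U .
\end{equation}

\subsection{Weak Formulation}
The solution and test spaces are
\begin{align*}
\Vsol&=\{(r,y)\in L^\infty(0,T;X)\times L^2(0,T;Y):\ Rr\in W^{1,\infty}(0,T;L^2),\ c(y,y)\in L^\infty(0,T)\},\\
\Vtest&=C_c^1([0,T);X\times Y).
\end{align*}
When only $Rr$ has a time derivative, $Rr_t$ stands for $(Rr)_t$ in $m(r_t,\cdot)$ and in $E_U$. For $U=(r,y)$ and $\Phi=(\xi,\phi)\in\Vtest$, put
\[
\cB_k(U,\Phi)=\int_0^T\big[-m(r_t,\xi_t)+a(r,\xi)-b(\xi,y)-c(y,\phi_t)-b(r,\phi_t)+d_k(y,\phi)\big]\,dt .
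\]

\begin{definition}\label{D:weak}
A \emph{weak solution} is a pair $U=(r,y)\in\Vsol$ such that $(Rr)(0)=Rr^0$ and, for all $\Phi\in\Vtest$,
\begin{equation}\label{E:weak}
\cB_{k_b}(U,\Phi)=m(\dot r^0,\xi(0))+c(y^0,\phi(0))+b(r^0,\phi(0))
+\int_0^T\big[\langle\bF_b,\bfpsi\rangle+(S,q_b)+(\mathbf f,\bv)\big]\,dt .
\end{equation}
\end{definition}

This is \cite[Definition 1]{BCMW} with the terms regrouped and the interface term in $w_t$ integrated by parts in time.\footnote{In the arXiv version of \cite{BCMW}, the term at $t=0$ in this integration by parts has a misprinted sign. The viscous term there carries $\mu_f$ in place of $2\mu_f$, which only renames a constant.} The other initial conditions listed there follow from \eqref{E:weak}. Indeed, for fixed $(\xi,\phi)\in X\times Y$, it shows that $m(r_t,\xi)$ and $c(y,\phi)+b(r,\phi)$ belong to $H^1(0,T)$, with initial values $m(\dot r^0,\xi)$ and $c(y^0,\phi)+b(r^0,\phi)$. By the $L^\infty$ bounds and density, $\rho_b\bfeta_t$, $\rho_pw_t$, $\zeta_b$ and $\zeta_p$ are then weakly continuous in $L^2$ and take their prescribed values at $t=0$.

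\begin{remark}\label{R:sources}
Two points in the statements of \cite{BCMW} have to be made precise, because they fail for general $L^2$ sources. Let $\kappa\in L^2(0,T)$ be unbounded.

(a) Let $\rho_b=0$ and $\bF_b=\kappa(t)\be_1$. Testing with $\xi=(x_3\be_1,0)$ and $\phi=0$ gives $\mu_b\int_{\Omega_b}\partial_3\eta_1=\kappa(t)/2$. So no solution lies in $\Vsol$, and the quasi-static case needs more than $\bF_b\in L^2(Q)$. Our hypothesis is the one used in \cite{BMW}.

(b) Let $\rho_f=0$ and $\mathbf f=\kappa(t)\be_1$. Testing with $\bv=\chi(x_3)\be_1$, where $\chi\in C_c^\infty(-1,0)$ has integral one, gives $-\mu_f\int_{\Omega_f}u_1\chi''=\kappa(t)$. So the requirement $\bu\in L^\infty(0,T;\mathbf L^2)$ of \cite{BCMW} must be read with the weight $\rho_f$, as it is in their estimates and in $\Vsol$ above.
\end{remark}

\section{Main Results and Proof Strategy}
Under Assumptions \ref{A:coef} and \ref{A:data} we prove two results:
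\begin{enumerate}
\item The linear problem has exactly one weak solution (Theorem \ref{T:linear}).
\item If $\rho_b=0$, the nonlinear problem has a weak solution (Theorem \ref{T:nonlinear}).
\end{enumerate}
The proof has three steps:
\begin{enumerate}
\item Apply \eqref{E:identity} to test functions. The Riesz theorem then gives a linear solution that is square integrable in time.
\item Apply \eqref{E:identity} to time averages of that solution. This shows that it lies in $\Vsol$ and is unique.
\item Show that the map from a guessed fluid content to the resulting one is continuous and has relatively compact range.
\end{enumerate}
Step 3 ends with Schauder's theorem, in the following form \cite[Corollary 11.2]{GT}: \emph{a continuous map of a Banach space into itself with relatively compact range has a fixed point.}

\section{Main Result I: The Linear Problem}

Fix a measurable $k:Q\to[k_{\min},k_{\max}]$. We subtract the initial displacement and work in the Hilbert space
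\[
\cU=\{(r,y)\in L^2(0,T;X\times Y):\ Rr\in H^1(0,T;L^2),\ (Rr)(0)=0\},
\]
with $\|U\|_\cU^2=\int_0^T\big[\|r\|_X^2+m(r_t,r_t)+\|y\|_Y^2\big]dt$. The problem is to find $U\in\cU$ such that
\begin{equation}\label{E:P}
\cB_k(U,\Phi)=\ell(\Phi)\quad\text{for all }\Phi\in\Vtest,
\end{equation}
where
\[
\ell(\Phi)=m(\dot r^0,\xi(0))+c(y^0,\phi(0))+\int_0^T\big[m(g,\xi)+\langle F,\xi\rangle+\langle G,\phi\rangle\big]\,dt .
\]
The data $\dot r^0,y^0,g,F,G$ are arbitrary subject to
\[
N:=\|\dot r^0\|+\|y^0\|+\|g\|_{L^2(0,T;L^2)}+\|F\|_{H^1(0,T;X')}+\|G\|_{L^2(0,T;Y')}<\infty .
\]

\subsection{Construction of a Solution}

\begin{lemma}\label{L:exist}
Problem \eqref{E:P} has a solution with $\|U\|_\cU\le CN$.
\end{lemma}

\begin{proof}
Given $\Phi=(\xi,\phi)\in\Vtest$, define $W=(r,y)\in\cU$ by
\[
r(t)=\int_0^te^\tau\xi(\tau)\,d\tau,\qquad y(t)=e^t\phi(t),\qquad\text{so that}\quad\Phi=e^{-t}(r_t,y).
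\]
Integrate by parts in time, using $r(0)=0$ and $\Phi(T)=0$, and then apply \eqref{E:identity}:
\begin{align*}
\cB_k(W,\Phi)&=2E_W(0)+\int_0^Te^{-t}\big[\cL(W;r_t,y)+d_k(y,y)\big]\,dt\\
&=E_W(0)+e^{-T}E_W(T)+\int_0^Te^{-t}\big[E_W+d_k(y,y)\big]\,dt .
\end{align*}
Call this nonnegative quantity $[\Phi]^2$. Lemma \ref{L:coercive} gives $\|W\|_\cU\le C[\Phi]$. We also have $|\ell(\Phi)|\le CN[\Phi]$. For the term in $F$ this follows from
\[
\int_0^T\langle F,\xi\rangle\,dt=e^{-T}\langle F(T),r(T)\rangle-\int_0^T\langle(e^{-t}F)_t,r\rangle\,dt,
\]
and for the other terms from the Cauchy--Schwarz inequality.

Since $\cB_k(\cdot,\Phi)$ is bounded on $\cU$, there is a linear map $A:\Vtest\to\cU$ with $\cB_k(\cdot,\Phi)=(\cdot,A\Phi)_\cU$. Then $[\Phi]^2=(W,A\Phi)_\cU\le C[\Phi]\,\|A\Phi\|_\cU$, and therefore
\[
|\ell(\Phi)|\le CN\|A\Phi\|_\cU .
\]
Thus $A\Phi\mapsto\ell(\Phi)$ is a well-defined linear functional of norm at most $CN$ on the range of $A$. Its Riesz representative $U$ in the closure of that range solves \eqref{E:P}.
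\end{proof}

\subsection{Energy Estimates for an Arbitrary Solution}

\begin{lemma}\label{L:energy}
Every solution $U=(r,y)\in\cU$ of \eqref{E:P} satisfies $\|E_U\|_{L^\infty(0,T)}\le C(N+\|U\|_\cU)^2$. If all data other than $G$ vanish, then
\begin{equation}\label{E:balance}
E_U(t)+\int_0^td_k(y,y)\,d\tau=\int_0^t\langle G,y\rangle\,d\tau\qquad\text{for a.e. }t.
\end{equation}
In particular, \eqref{E:P} has at most one solution.
\end{lemma}

\begin{proof}
Let $j_\delta\in C_c^\infty(0,\delta)$ be nonnegative with integral one. For $f\in L^2(0,T)$ with values in a Hilbert space, put
\[
f_\delta(t)=\int_0^tj_\delta(t-\tau)f(\tau)\,d\tau .
\]
Then $f_\delta$ is smooth and vanishes near $t=0$. Moreover $\|f_\delta\|_{L^2}\le\|f\|_{L^2}$, and $f_\delta\to f$ in $L^2$ as $\delta\to0$. If $f\in H^1$, then $\partial_tf_\delta=(f_t)_\delta+j_\delta f(0)$. In particular $R\,\partial_tr_\delta=((Rr)_t)_\delta$, so $E_\delta:=E_{U_\delta}$ converges to $E_U$ in $L^1(0,T)$.

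Write $\cD y=d_k(y,\cdot)\in L^2(0,T;Y')$. For fixed $t\in(0,T]$ and $(\xi,\phi)\in X\times Y$, the function $\tau\mapsto j_\delta(t-\tau)(\xi,\phi)$ belongs to $\Vtest$. Inserting it in \eqref{E:P} gives, at time $t$,
\[
\cL(U_\delta;\xi,\phi)=j_\delta\big[m(\dot r^0,\xi)+c(y^0,\phi)\big]+m(g_\delta,\xi)+\langle F_\delta,\xi\rangle+\langle(G-\cD y)_\delta,\phi\rangle .
\]
Choose $(\xi,\phi)=(\partial_tr_\delta(t),y_\delta(t))$, apply \eqref{E:identity}, and integrate from $E_\delta(0)=0$:
\begin{equation}\label{E:moll}
\begin{split}
E_\delta(t)={}&\int_0^t\Big(j_\delta\big[m(\dot r^0,\partial_tr_\delta)+c(y^0,y_\delta)\big]+m(g_\delta,\partial_tr_\delta)-\langle\partial_tF_\delta,r_\delta\rangle\Big)d\tau+\langle F_\delta(t),r_\delta(t)\rangle\\
&+\int_0^t\langle(G-\cD y)_\delta,y_\delta\rangle\,d\tau .
\end{split}
\end{equation}
Let $M_\delta^2=\max_{[0,T]}E_\delta$. We have $\|j_\delta\|_{L^1}=1$ and
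\[
\sup_t\|F_\delta(t)\|_{X'}\le\|\partial_tF_\delta\|_{L^1(0,T;X')}\le\|F(0)\|_{X'}+\|F_t\|_{L^1(0,T;X')}\le CN .
\]
So the first line on the right of \eqref{E:moll} is at most $CNM_\delta$. The second is at most $C(N+\|U\|_\cU)\|U\|_\cU$. Hence $M_\delta\le C(N+\|U\|_\cU)$, and the first assertion follows as $\delta\to0$.

If $G$ is the only nonzero datum, the first line vanishes and the limit of \eqref{E:moll} is \eqref{E:balance}. If also $G=0$, then $E_U=0$ and $d_k(y,y)=0$ a.e., so $U=0$ by Lemma \ref{L:coercive}.
\end{proof}

\subsection{Existence and Uniqueness}

\begin{theorem}\label{T:linear}
Under Assumptions \ref{A:coef} and \ref{A:data}, the linear problem has a unique weak solution $U=(r,y)$. The norms $\|E_U\|_{L^\infty(0,T)}$ and $\|y\|_{L^2(0,T;Y)}$ are bounded by a constant that depends on $k_b$ only through $k_{\min}$ and $k_{\max}$.
\end{theorem}

\begin{proof}
For the constant path $(r^0,0)$ we have $\cB_k((r^0,0),\Phi)=b(r^0,\phi(0))+\int_0^Ta(r^0,\xi)\,dt$. So \eqref{E:weak} and the condition $(Rr)(0)=Rr^0$ say that $U-(r^0,0)$ solves \eqref{E:P} with $k=k_b$, with $\langle G,\phi\rangle=(S,q_b)+(\mathbf f,\bv)$, and with
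\begin{align*}
&g=(\bF_b/\rho_b,0),&&\langle F,\xi\rangle=-a(r^0,\xi)&&\text{if }\rho_b>0,\\
&g=0,&&\langle F,\xi\rangle=\langle\bF_b,\bfpsi\rangle-a(r^0,\xi)&&\text{if }\rho_b=0 .
\end{align*}
Lemmas \ref{L:exist} and \ref{L:energy} give existence, uniqueness and the bounds. By Lemma \ref{L:coercive}, the bound on $E_U$ places $U$ in $\Vsol$.
\end{proof}

We record how the solution depends on the permeability. Let $U^1,U^2$ be the weak solutions with the same data and permeabilities $k^1,k^2$. Their difference $\bar U=U^1-U^2\in\cU$ solves \eqref{E:P} with $k=k^1$ and the single nonzero datum
\begin{equation}\label{E:diff}
\langle G,\phi\rangle=\big((k^2-k^1)\nabla p_b^2,\nabla q_b\big).
\end{equation}
By uniqueness it is the solution of Lemma \ref{L:exist}, so
\begin{equation}\label{E:stab}
\|U^1-U^2\|_\cU\le C\|(k^2-k^1)\nabla p_b^2\|_{L^2(Q)} .
\end{equation}

\section{Main Result II: The Quasi-static Nonlinear Problem}

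\begin{theorem}\label{T:nonlinear}
Let $\rho_b=0$. Under Assumptions \ref{A:coef} and \ref{A:data}, the nonlinear problem has a weak solution.
\end{theorem}

For $\theta\in L^2(Q)$, let $U^\theta$ be the weak solution of the linear problem with permeability $k_b(\theta)$. Let $\Lambda(\theta)\in L^2(Q)$ be its fluid content $\zeta_b$. If $\Lambda(\theta)=\theta$, then $U^\theta$ solves the nonlinear problem, so we look for a fixed point of $\Lambda$.

Put $X_0=\{\bfpsi\in\mathbf H^1(\Omega_b):\bfpsi|_{\omega_p}=\mathbf 0\}$. The states whose Biot layer is in equilibrium without body force form the closed subspace
\[
\cN=\{(r,y)\in X\times Y:\ e(\bfeta,\bfpsi)=\alpha_b(p_b,\nabla\cdot\bfpsi)\ \text{ for all }\bfpsi\in X_0\}.
\]

\begin{lemma}\label{L:K}
The operator $K:\cN\to L^2(\Omega_b)$, $K(r,y)=c_bp_b+\alpha_b\nabla\cdot\bfeta$, is compact.
\end{lemma}

\begin{proof}
Take $\bfpsi=\bfeta-w\be_3\in X_0$, with $w$ extended independently of $x_3$. Since $\nabla\cdot(w\be_3)=0$,
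\[
e(\bfeta,\bfeta)=e(\bfeta,w\be_3)+\alpha_b(p_b,\nabla\cdot\bfeta)\le C\,e(\bfeta,\bfeta)^{1/2}\big(\|\nabla w\|+\|p_b\|\big).
\]
Hence $\|K(r,y)\|\le C(\|\nabla w\|+\|p_b\|)$ on $\cN$. The embeddings $H^2(\omega_p)\subset H^1(\omega_p)$ and $H^1(\Omega_b)\subset L^2(\Omega_b)$ are compact by Rellich's theorem, and the claim follows.
\end{proof}

\begin{lemma}\label{L:compact}
If $\rho_b=0$, the range of $\Lambda$ is relatively compact in $L^2(Q)$.
\end{lemma}

\begin{proof}
Fix $\theta_*\in L^2(Q)$, and put $\bar U=U^\theta-U^{\theta_*}$ and $\bar\zeta=\Lambda(\theta)-\Lambda(\theta_*)$. By Theorem \ref{T:linear}, $\bar U$ is bounded in $L^2(0,T;X\times Y)$ uniformly in $\theta$. We subtract the two weak formulations and use two kinds of test function, each multiplied by an arbitrary function in $C_c^\infty(0,T)$.

First take $\xi=(\bfpsi,0)$ with $\bfpsi\in X_0$, and $\phi=0$. The inertial term vanishes because $\rho_b=0$ and $z=0$. As $X_0$ is separable, we obtain $\bar U(t)\in\cN$ for a.e.\ $t$, and so $\bar\zeta(t)=K\bar U(t)$.

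Next take $\xi=0$ and $\phi=(\mathbf 0,0,q)$ with $q\in C_c^\infty(\Omega_b)$. This gives
\[
\frac{d}{dt}(\bar\zeta,q)=-\big(k_b(\theta)\nabla p_b^\theta-k_b(\theta_*)\nabla p_b^{\theta_*},\nabla q\big).
\]
So, for each such $q$, the function $(\bar\zeta,q)$ is bounded in $H^1(0,T)$ uniformly in $\theta$.

Choose an orthonormal basis of $L^2(\Omega_b)$ contained in $C_c^\infty(\Omega_b)$, and let $\Pi_n$ be the projection onto the span of its first $n$ elements. For fixed $n$, the functions $\Pi_n\bar\zeta$ form a bounded set in $H^1(0,T;\R^n)$, hence a relatively compact set in $L^2(Q)$. Since $K$ is compact,
\[
\sup_\theta\|\bar\zeta-\Pi_n\bar\zeta\|_{L^2(Q)}\le\|(I-\Pi_n)K\|\,\sup_\theta\|\bar U\|_{L^2(0,T;X\times Y)}\longrightarrow0\qquad(n\to\infty).
\]
Thus the functions $\bar\zeta$ form a totally bounded set in $L^2(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nonlinear}]
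Let $\theta_n\to\theta$ in $L^2(Q)$. Then $k_b(\theta_n)\to k_b(\theta)$ in measure, and these functions are uniformly bounded. By \eqref{E:stab} and dominated convergence,
\[
\|\Lambda(\theta_n)-\Lambda(\theta)\|_{L^2(Q)}\le C\|(k_b(\theta)-k_b(\theta_n))\nabla p_b^\theta\|_{L^2(Q)}\longrightarrow0 .
\]
So $\Lambda$ is continuous. By Lemma \ref{L:compact} and Schauder's theorem, it has a fixed point.
\end{proof}

\subsection{Uniqueness}
The uniqueness statements of \cite{BCMW} are restricted to solutions for which $\bfeta_t$ and $w_t$ may be used as multipliers. Theorem \ref{T:linear} removes this restriction in the linear case. With \eqref{E:balance} available, the Gr\"onwall argument of \cite{BCMW} removes it from their weak--strong uniqueness result as well.

\begin{proposition}
Let $k_b:\R\to\R$ be Lipschitz. If the nonlinear problem has a weak solution $U^2$ with $\nabla p_b^2\in L^2(0,T;\mathbf L^\infty(\Omega_b))$, then every weak solution $U^1$ with the same data equals $U^2$.
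\end{proposition}

\begin{proof}
Let $k^i=k_b(\zeta_b^i)$ and $\bar U=U^1-U^2$. Then $\|k^2-k^1\|\le{\rm Lip}(k_b)\|\bar\zeta_b\|\le C\,{\rm Lip}(k_b)E_{\bar U}^{1/2}$. By \eqref{E:balance}, \eqref{E:diff} and Lemma \ref{L:coercive}, for a.e.\ $t$,
\[
E_{\bar U}(t)+k_{\min}\int_0^t\|\nabla\bar p_b\|^2\,d\tau\le C\,{\rm Lip}(k_b)\int_0^t\|\nabla p_b^2\|_{L^\infty}E_{\bar U}^{1/2}\,\|\nabla\bar p_b\|\,d\tau .
\]
Young's and Gr\"onwall's inequalities give $E_{\bar U}=0$. Hence $k^1=k^2$, and $U^1=U^2$ by Theorem \ref{T:linear}.
\end{proof}

\end{document}
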